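\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Global regularity for the two-dimensional Euler equations with
time-fractional and distributed order derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth solutions of the two-dimensional Euler equations are known to remain
smooth. The usual proof rests on a logarithmic Gronwall inequality, which gives
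no global bound when the time derivative is replaced by a Caputo derivative of
order $\beta<1$. This paper proves that global regularity holds nevertheless,
for every order, for distributed orders, and for the derivative associated with
any strictly increasing subordinator. The Lipschitz norm of the velocity grows
at most exponentially in the mean of the inverse subordinator, hence at most
like $\exp(Ct^\beta)$ in the Caputo case. In a channel this estimate is optimal
up to the constants. On the torus it is uniform in the viscosity, and yields
the inviscid limit of the time-fractional Navier--Stokes equations on every
bounded time interval. Unlike classical Euler flows, the time-fractional flows
approach the set of steady states along a set of times of density one.
\end{abstract}

\section{Introduction}

Equations with a fractional derivative in time are standard models of transport
with trapping and memory \cite{MK}. Their counterpart in fluid mechanics
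\cite{ES,CP,ZP} is the system
\begin{equation}\label{main}
\cD u+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad
\operatorname{div}u=0,\qquad u(0)=u_0 .
\end{equation}
Here $\cD$ is the Caputo derivative $\mathbf D_*^\beta$ of order
$\beta\in(0,1)$ or, more generally, a distributed order derivative
$\cD_\mu=\int\mathbf D_*^\beta\,d\mu(\beta)$. For $\nu>0$ these are the
time-fractional Navier--Stokes equations, and for $\nu=0$ the time-fractional
Euler equations.

This paper settles the global regularity problem for \eqref{main} in two
dimensions without viscosity, for periodic flows and for flows in a channel.

For $\cD=\partial_t$, global regularity is due to Wolibner \cite{Wol} and
H\"older \cite{Hol}; see also \cite{Yud,BKM}. The usual proof has two parts:
(i) the vorticity $\omega$ is transported, so it stays bounded, and
$\nabla\omega$ grows at the relative rate $\|\nabla u\|_\infty$; and (ii) for
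bounded vorticity, $\|\nabla u\|_\infty\le C\log y$, where
$y=e+\|\nabla\omega\|_\infty$. Together they give $y'\le Cy\log y$, and so a
double exponential bound. Kiselev and \v Sver\'ak \cite{KS} showed that this
bound is attained in a disk.

For $\cD=\mathbf D_*^\beta$ the same two steps lead to
\begin{equation}\label{naive}
y\le y(0)+CJ^\beta(y\log y),
\end{equation}
where $J^\beta$ is the fractional integral. This inequality permits blow-up in
finite time for every $\beta<1$ (Remark \ref{rem:osgood}). Thus the classical
argument does not decide whether memory can create singularities.

Earlier work on \eqref{main} concerns $\nu>0$. Local and small-data mild
solutions were constructed by de Carvalho-Neto and Planas \cite{CP}, and weak
solutions by Zhou and Peng \cite{ZP}; compactness tools for such problems are
developed in \cite{LL}. These constructions depend on the viscous term. We know
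of no earlier global regularity theorem for $\nu=0$, nor of regularity
estimates that are uniform in $\nu$ for all times.

Linear time-fractional equations with time-independent coefficients are solved
by running a Markov process up to the inverse $E_t$ of a subordinator; see
\cite{BM}, \cite{HKU} for stochastic differential equations and distributed
orders, and \cite{Chen} for general subordinators. Time-dependent coefficients
are treated in \cite{BS}. A formula of this kind expresses $\omega(t)$ as an
average of rearrangements of $\omega_0$ by flows of random duration $E_t$. Rare
flows of long duration dominate $\nabla\omega$, which is why \eqref{naive} is
too weak. However, they contribute to the modulus of continuity of $\omega$
only in proportion to their probability. We construct from the law of $E_t$ a
modulus of continuity that the equation preserves, and obtain
\begin{equation}\label{intro-bound}
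\|\nabla u(t)\|_\infty\le C\exp\bigl(C\|\omega_0\|_\infty\,\E[E_t]\bigr)
\end{equation}
(Theorem \ref{thm:exist}). For $E_t=t$ this is the classical bound. Preserved
moduli of continuity were used for a different equation in \cite{KNV}, and
stochastic Lagrangian formulas for $\cD=\partial_t$ appear in \cite{CI}.

Section \ref{sec:prelim} collects notation and three auxiliary estimates.
Section \ref{sec:main} proves global existence, uniqueness, the inviscid limit
and relaxation to steady states, and gives examples. Section \ref{sec:lower}
shows that \eqref{intro-bound} is optimal in a channel.

\section{Preliminaries and auxiliaries}\label{sec:prelim}

Let $D_\tau$ be a subordinator with
$\E[e^{-\lambda D_\tau}]=e^{-\tau\phi(\lambda)}$, where
\[
\phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda y})\,\Pi(dy).
\]
Assume that $b>0$ or $\Pi(0,\infty)=\infty$. Then $D$ is strictly increasing,
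$\phi$ is unbounded, and the \emph{inverse} $E_t=\inf\{\tau:D_\tau>t\}$ is
continuous \cite{Ber}. Since
\begin{equation}\label{tail}
\PP(E_t>\tau)\le\PP(D_\tau\le t)\le e^{\lambda t-\tau\phi(\lambda)},
\qquad\lambda>0,
\end{equation}
all exponential moments of $E_t$ are finite. Define measures on $[0,\infty)$ by
\[
k(ds)=b\,\delta_0(ds)+\Pi(s,\infty)\,ds,\qquad
\rho(ds)=\int_0^\infty\PP(D_\tau\in ds)\,d\tau,
\]
and put $R(t)=\rho[0,t]=\E[E_t]$. The Laplace transforms of $k$ and $\rho$ are
$\phi(\lambda)/\lambda$ and $1/\phi(\lambda)$. Hence $k*\rho$ is Lebesgue
measure, and
\begin{equation}\label{tauber}
k[0,t]\le e\,t\,\phi(1/t),\qquad R(t)\le e/\phi(1/t).
\end{equation}

The \emph{derivative associated with $D$} is
$\cD g=\frac{d}{dt}\,k*(g-g(0))$. The choice
$\phi(\lambda)=\lambda^\beta$ gives $\cD=\mathbf D_*^\beta$ and
$\rho*F=J^\beta F$. The choice $\phi(\lambda)=\int\lambda^\beta d\mu(\beta)$,
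with $\mu\ne0$ a finite measure on $(0,1]$, gives $\cD=\cD_\mu$. The problem
$\cD g=F$, $g(0)=g_0$, is understood in the integrated form
\begin{equation}\label{volterra}
g(t)=g_0+(\rho*F)(t)=g_0+\E\int_0^{E_t}F(t-D_\tau)\,d\tau .
\end{equation}
Convolution with $k$ turns this into $k*(g-g_0)(t)=\int_0^tF$. In particular,
$\cD g=F$ holds pointwise when $F$ is continuous.

\begin{lemma}\label{lem:gronwall}
If $y\ge0$ is bounded and Borel on $[0,T]$, and $y\le A+L\,\rho*y$ with
constants $A,L\ge0$, then $y(t)\le A\,\E[e^{LE_t}]$.
\end{lemma}

\begin{proof}
By independence of increments,
\[
\rho^{*j}[0,t]
=\E\int_{0<\tau_1<\dots<\tau_j}\mathbf 1_{\{D_{\tau_j}\le t\}}\,
d\tau_1\cdots d\tau_j=\E[E_t^j]/j! .
\]
Iterate the inequality. The remainder tends to zero by \eqref{tail}.
\end{proof}

The next lemma is a form of the known energy inequality for nonlocal time
derivatives \cite{Zac}. We prove the version that is needed.

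\begin{lemma}\label{lem:energy}
Let $F$ be a bounded Borel map from $[0,T]$ to a separable Hilbert space, and
let $v=v_0+\rho*F$. Then
\begin{equation}\label{energy}
\|v(t)\|^2\le\|v_0\|^2+2\,\bigl(\rho*\langle F,v\rangle\bigr)(t).
\end{equation}
If $v$ is continuous, then $(\rho*\cQ)(t)$ may be added to the left side, where
\[
\cQ(t)=\int_0^\infty\|v(t)-v(t-y)\|^2\,\Pi(dy),\qquad v(s):=v_0\ \text{ for }s<0 .
\]
\end{lemma}

\begin{proof}
Put $F(s)=0$ for $s<0$, and $\xi_\tau=v_0+\int_\tau^\infty F(t-D_s)\,ds$. The
Markov property gives $\E[\xi_\tau\mid D_s,\,s\le\tau]=v(t-D_\tau)$. By the
chain rule,
$\|\xi_0\|^2=\|v_0\|^2+2\int_0^\infty\langle F(t-D_\tau),\xi_\tau\rangle\,d\tau$.
Taking expectations,
\[
\|v(t)\|^2+\E\|\xi_0-v(t)\|^2=\|v_0\|^2+2\,\bigl(\rho*\langle F,v\rangle\bigr)(t),
\]
which proves \eqref{energy}. If $v$ is continuous, then
$v(t-D_\tau)+\int_0^\tau F(t-D_s)\,ds$ is a c\`adl\`ag square integrable
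martingale from $v(t)$ to $\xi_0$. So $\E\|\xi_0-v(t)\|^2$ is at least the
expected sum of its squared jumps. By the compensation formula, that sum equals
$(\rho*\cQ)(t)$.
\end{proof}

Let $\T^2=\R^2/\mathbb Z^2$, with distance $|x-y|$; all distances are less than
$1$. The \emph{vorticity} of $u$ is $\omega=\partial_2u_1-\partial_1u_2$. A
divergence-free field with mean $\bar u$ is recovered as
\[
u=\bar u+K*\omega,\qquad K*\omega=(-\partial_2,\partial_1)(-\Delta)^{-1}\omega .
\]
The kernel has integral zero and satisfies $|K(z)|\le C/|z|$ and
$|\nabla K(z)|\le C/|z|^2$. Two fluid domains $\cO$ are considered.
\begin{enumerate}
\item[(T)] \emph{The torus.} Here $\cO=\T^2$, $\nu\ge0$, and vorticities have
mean zero.
\item[(C)] \emph{The channel.} Here $\cO=\T\times[0,\frac12]$, $\nu=0$, and
$\bar u_2=0$. A vorticity on $\cO$ is identified with its extension to $\T^2$
that is odd in $x_2$. The extension may jump across the walls. The component
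$u_1$ is even in $x_2$ and $u_2$ is odd, so $u$ is tangent to the walls.
\end{enumerate}
H\"older seminorms $[\,\cdot\,]_\sigma$ are taken over $\cO$, and
$\|\nabla u\|_\infty$ is the Lipschitz constant of $u$. Let $\mathbf P$ be the
Leray projection. A \emph{weak solution} of \eqref{main} on $[0,T]$ is a
bounded Borel map $u$ from $[0,T]$ to the divergence-free fields in
$H^1(\T^2)$ such that
\begin{equation}\label{weak}
u(t)=u_0+\bigl(\rho*[\nu\Delta u-\mathbf P(u\cdot\nabla u)]\bigr)(t)
\quad\text{in }H^{-1},\qquad0\le t\le T .
\end{equation}

\begin{lemma}\label{lem:velocity}
There is an absolute constant $C_0$ with the following property. Let
$a:[0,\infty)\to[0,1]$ be nonincreasing, and suppose that
\begin{equation}\label{modulus}
|\omega(x)|\le M,\qquad
|\omega(x)-\omega(y)|\le2M\,a\Bigl(\log\frac1{|x-y|}\Bigr),\qquad x\ne y\in\cO .
\end{equation}
Then $u=\bar u+K*\omega$ satisfies, for $x\ne y\in\cO$,
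\begin{equation}\label{velocity}
|u(x)-u(y)|\le|x-y|\,L\Bigl(\log\frac1{|x-y|}\Bigr),\qquad
L(n):=C_0M\Bigl(1+\int_0^na\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
In case (T), put $z^*=z$ and $\varsigma=1$. In case (C), let $z^*$ be whichever
of $z$ and its mirror image lies in $\cO$, and let $\varsigma$ be the odd
extension of $1$. In both cases $\omega(z)=\varsigma(z)\omega(z^*)$ almost
everywhere, and $|z^*-x|\le|z-x|$ for $x\in\cO$. Also $K*\varsigma$ is either
zero or a shear flow with Lipschitz constant $1$. Now
\begin{align*}
u(x)-u(y)={}&\int_{\T^2}\bigl(K(x-z)-K(y-z)\bigr)\varsigma(z)
\bigl(\omega(z^*)-\omega(x)\bigr)\,dz\\
&+\omega(x)\bigl(K*\varsigma(x)-K*\varsigma(y)\bigr).
\end{align*}
Let $r=|x-y|$. The last term and the integral over $|z-x|\le2r$ are at most
$CMr$. For $|z-x|>2r$ the difference of kernels is at most $Cr|z-x|^{-2}$. So
the rest of the integral is bounded by
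$CMr\int_r^1a(\log\frac1s)\frac{ds}s=CMr\int_0^{\log(1/r)}a$.
\end{proof}

\section{Main results and examples}\label{sec:main}

Throughout this section $\sigma\in(0,1]$, $\omega_0\not\equiv0$ is
$\sigma$-H\"older on $\cO$, and $u_0=\bar u+K*\omega_0$. Put
\[
M=\|\omega_0\|_\infty,\qquad
n_0=\frac1\sigma\log^+\frac{[\omega_0]_\sigma}{2M},
\]
and
\begin{equation}\label{LT}
L_t=C_0\,e^{1/\sigma}M(1+n_0)\exp\bigl(C_0M\,R(t)\bigr).
\end{equation}

Let $B$ be a planar Brownian motion independent of $D$. Let $u$ be a continuous
divergence-free field on $[0,T]\times\T^2$ that is uniformly Lipschitz in $x$.
In case (C), assume that $u$ has the symmetry described above. Set $u(s)=u(0)$
for $s<0$. For fixed $t\in[0,T]$, define a random flow by
\begin{equation}\label{flow}
X_{s,\tau}(x)=x-\int_s^\tau u\bigl(t-D_r,X_{s,r}(x)\bigr)\,dr
+\sqrt{2\nu}\,(B_\tau-B_s).
\end{equation}
This equation is solved path by path. Each $X_{s,\tau}$ is a measure-preserving
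homeomorphism of $\T^2$ that maps $\cO$ onto itself. Define
\begin{equation}\label{rep}
\zeta(t,x)=\E\bigl[\omega_0\bigl(X_{0,E_t}(x)\bigr)\bigr].
\end{equation}

\begin{lemma}\label{lem:rep}
The function $\zeta$ is continuous on $[0,T]\times\cO$ and bounded by $M$. It
has mean zero on $\T^2$, and is odd in $x_2$ in case (C). For every $t\le T$,
in the sense of distributions on $\T^2$,
\begin{equation}\label{linear}
\zeta(t)=\omega_0+\bigl(\rho*[\nu\Delta\zeta-\operatorname{div}(u\zeta)]\bigr)(t).
\end{equation}
\end{lemma}

\begin{proof}
Almost surely, $X_{0,E_t}(x)$ is continuous in $(t,x)$, because $u$ and $E$ are
continuous. So $\zeta$ is continuous by dominated convergence. The flow
preserves measure and, in case (C), commutes with the reflection. This gives
the remaining assertions, except \eqref{linear}.

Fix the path of $D$, and write $\E^B$ for expectation over $B$. For
$0\le s\le E_t$, the inverse $Y_s=X_{s,E_t}^{-1}$ satisfies
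\begin{equation}\label{inverse}
Y_s(y)=y+\int_s^{E_t}u\bigl(t-D_r,Y_r(y)\bigr)\,dr-\sqrt{2\nu}\,(B_{E_t}-B_s).
\end{equation}
Let $\chi$ be smooth. Apply It\^o's formula to $\chi(Y_s(y))$ in reversed time,
multiply by $\omega_0(y)$, and integrate in $y$. With
$G_s=\E^B[\omega_0\circ X_{s,E_t}]$, preservation of measure gives
\[
\langle G_0,\chi\rangle=\langle\omega_0,\chi\rangle
+\int_0^{E_t}\bigl\langle G_s,\;u(t-D_s)\cdot\nabla\chi+\nu\Delta\chi\bigr\rangle\,ds .
\]
The process $D_{s+\cdot}-D_s$ is a copy of $D$ that is independent of
$(D_r)_{r\le s}$. On $\{D_s\le t\}$, it passes the level $t-D_s$ at time
$E_t-s$. Hence $\E[G_s\mid D_r,\,r\le s]=\zeta(t-D_s)$ on this event. Taking
expectations and using \eqref{volterra} proves \eqref{linear}.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:invariant}
For every $T>0$ there is a continuous nonincreasing function
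$a:[0,\infty)\to(0,1]$, tending to $0$ and independent of $\nu$, such that:
\begin{enumerate}
\item[1)] the function $L$ in \eqref{velocity} is bounded by $L_T$;
\item[2)] if $u(t)$ satisfies \eqref{velocity} for all $t\le T$, then
$\zeta(t)$ satisfies \eqref{modulus} for all $t\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell_0=C_0M(1+n_0)$. For $\theta\ge0$ define
\[
q(\theta)=\E\bigl[e^{-\sigma\ell_0(\theta-E_T)^+}\bigr],\qquad
\ell(\theta)=\ell_0\exp\Bigl(C_0M\int_0^\theta q\Bigr),\qquad
n(\theta)=n_0+\int_0^\theta\ell .
\]
The function $q$ is continuous and decreases from $1$ to $0$. By Fubini's
theorem,
\begin{equation}\label{mean}
\int_0^\infty q(\theta)\,d\theta=R(T)+\frac1{\sigma\ell_0}.
\end{equation}
Define $a=1$ on $[0,n_0]$, and $a(n(\theta))=q(\theta)$. Since
$\ell'=C_0Mq\ell$,
\[
L(n(\theta))=\ell_0+C_0M\int_0^\theta q\,\ell=\ell(\theta).
\]
Together with \eqref{mean} and $C_0M/\ell_0\le1$, this proves 1). It also shows
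that the increasing function $\Theta(m)=\int_{n_0}^m dm'/L(m')$, $m\ge0$,
satisfies $\Theta(n(\theta))=\theta$.

To prove 2), take $t\le T$ and $x\ne y\in\cO$. If $|x-y|\ge e^{-n_0}$, the
bound $|\zeta|\le M$ suffices. Otherwise $|x-y|=e^{-n(\theta)}$ for some
$\theta>0$. Put
\[
m(\tau)=-\log|X_{0,\tau}(x)-X_{0,\tau}(y)| .
\]
The Brownian terms cancel in the difference. So $m$ is locally Lipschitz, and
\eqref{velocity} gives $m'\ge-L(m)$ almost everywhere. Therefore
$\Theta(m(\tau))\ge\theta-\tau$. On the event $\{E_t<\theta\}$, it follows that
\[
m(E_t)\ge n(\theta-E_t)\ge n_0+\ell_0(\theta-E_t).
\]
Since $[\omega_0]_\sigma\le2Me^{\sigma n_0}$, on this event
\[
\bigl|\omega_0(X_{0,E_t}(x))-\omega_0(X_{0,E_t}(y))\bigr|
\le2Me^{-\sigma\ell_0(\theta-E_t)^+}.
\]
The same bound is trivial on $\{E_t\ge\theta\}$. Take expectations and use
$E_t\le E_T$. The result is
$|\zeta(t,x)-\zeta(t,y)|\le2Mq(\theta)=2Ma(n(\theta))$.
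\end{proof}

\begin{theorem}\label{thm:exist}
In each of the cases (T) and (C), problem \eqref{main} has exactly one weak
solution on $[0,\infty)$. Its vorticity $\omega$ is continuous on
$[0,\infty)\times\cO$ and equals the right side of \eqref{rep}. For all
$t\ge0$,
\begin{equation}\label{bounds}
\|\omega(t)\|_\infty\le M,\qquad
\|\nabla u(t)\|_\infty\le L_t,\qquad
[\omega(t)]_\sigma\le[\omega_0]_\sigma\,\E\bigl[e^{\sigma L_tE_t}\bigr].
\end{equation}
These bounds do not depend on $\nu$.
\end{theorem}

\begin{proof}
\emph{Existence on $[0,T]$.} Take $a$ from Lemma \ref{lem:invariant}. Let $\cK$
be the set of continuous functions $\omega$ on $[0,T]\times\cO$ such that every
$\omega(t)$ satisfies \eqref{modulus} and, in case (T), has mean zero. For
$\omega\in\cK$, the field $u=\bar u+K*\omega$ is continuous and satisfies
\eqref{velocity}. Thus it is $L_T$-Lipschitz on $\cO$, and by symmetry on
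$\T^2$. Let $\cT\omega$ be the corresponding function \eqref{rep}. Lemmas
\ref{lem:rep} and \ref{lem:invariant} show that $\cT$ maps $\cK$ into itself.

For $\gamma>0$, give $\cK$ the metric
\[
d(\omega^1,\omega^2)=\sup_{t\le T}e^{-\gamma t}\,\|K*(\omega^1-\omega^2)(t)\|_2 .
\]
All the functions $\omega(t)$ lie in one compact subset of $C(\cO)$, on which
the map $\omega\mapsto K*\omega\in L^2$ is continuous and injective. The
inverse map is therefore uniformly continuous, and $\cK$ is complete.

We compare two vorticities through their flows, as in \cite{Loe}. Let
$\omega^1,\omega^2\in\cK$ have velocities $u^1,u^2$. Let $Y^1,Y^2$ be the
inverse flows \eqref{inverse}, built from the same $D$ and $B$. Gronwall's
inequality and preservation of measure give
\[
\bigl\|\,|Y^1_0-Y^2_0|\,\bigr\|_2
\le e^{L_TE_t}\int_0^{E_t}\|(u^1-u^2)(t-D_s)\|_2\,ds .
\]
A smooth function $\chi$ satisfies $|\chi(x)-\chi(y)|\le|x-y|\,(g(x)+g(y))$,
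where $g$ is a constant multiple of the maximal function of $|\nabla\chi|$
\cite{Haj}. Here $\|g\|_2\le C\|\nabla\chi\|_2$. Using preservation of measure
again,
\[
|\langle(\cT\omega^1-\cT\omega^2)(t),\chi\rangle|
\le M\,\E\|\chi\circ Y^1_0-\chi\circ Y^2_0\|_1
\le CM\|\nabla\chi\|_2\;\E\bigl\|\,|Y^1_0-Y^2_0|\,\bigr\|_2 .
\]
For $f$ of mean zero,
$\|K*f\|_2=\sup\{\langle f,\chi\rangle:\|\nabla\chi\|_2\le1\}$. Hence
\[
d(\cT\omega^1,\cT\omega^2)
\le CM\,\E\Bigl[e^{L_TE_T}\int_0^{E_T}e^{-\gamma D_s}\,ds\Bigr]\,
d(\omega^1,\omega^2).
\]
By \eqref{tail} and dominated convergence, the expectation tends to $0$ as
$\gamma\to\infty$. So $\cT$ is a contraction for large $\gamma$, and has a
fixed point $\omega$.

Put $u=\bar u+K*\omega$. The two sides of \eqref{weak} are divergence-free and
have mean $\bar u$. By \eqref{linear}, they have the same vorticity. Hence $u$
is a weak solution. The first two bounds in \eqref{bounds} hold at $t=T$ by
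construction. The third follows from \eqref{rep}, because $X_{0,\tau}$ has
Lipschitz constant at most $e^{L_T\tau}$.

\emph{Uniqueness.} Let $u'$ be any weak solution on $[0,T]$ with the same
initial value and with viscosity $\nu'\ge0$. Then $w=u'-u$ equals $\rho*F$,
where
\[
F=-\mathbf P(u'\cdot\nabla w+w\cdot\nabla u)+\nu'\Delta w+(\nu'-\nu)\Delta u .
\]
The function $F$ is bounded in $H^{-1}$, and $w$ is bounded in $H^1$. Apply
\eqref{energy} to the Fourier truncations of $w$ and pass to the limit. Since
$\langle u'\cdot\nabla w,w\rangle=0$ for $H^1$ fields in two dimensions,
\begin{equation}\label{stability}
\|w\|_2^2\le2\,\rho*\Bigl[L_T\|w\|_2^2-\nu'\|\nabla w\|_2^2
+(\nu'-\nu)\langle\Delta u,w\rangle\Bigr].
\end{equation}
If $\nu'=\nu$, Lemma \ref{lem:gronwall} gives $w=0$. In particular, the
solutions constructed for different $T$ agree. They define a global solution,
and \eqref{bounds} holds for every $t$.
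\end{proof}

\begin{corollary}\label{cor:smooth}
Let $\omega_0\in C^{j,\sigma}(\cO)$, where $j\ge0$ and $0<\sigma<1$. Then
$\omega(t)$ is bounded in $C^{j,\sigma}(\cO)$ on bounded time intervals,
uniformly in $\nu$. If $j\ge2$, then \eqref{main} holds pointwise. In
particular, smooth initial data give solutions that are smooth in $x$ for all
time.
\end{corollary}

\begin{proof}
The case $j=0$ is \eqref{bounds}. Suppose that $\omega$ is bounded in
$C^{i-1,\sigma}$ on $[0,T]$, where $1\le i\le j$. By Schauder's estimates, $u$
is bounded in $C^{i,\sigma}(\cO)$. The spatial derivatives of \eqref{flow}
solve linear ordinary differential equations without a noise term. Therefore
$\|\omega_0\circ X_{0,\tau}\|_{C^{i,\sigma}}\le Ce^{C\tau}$, with $C$
deterministic and independent of $\nu$. By \eqref{rep} and \eqref{tail},
$\omega$ is bounded in $C^{i,\sigma}$. This completes the induction. If
$j\ge2$, interpolation shows that the bracket in \eqref{weak} is continuous on
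$[0,T]\times\cO$, so the equation holds pointwise.
\end{proof}

\begin{corollary}\label{cor:inviscid}
In case (T), let $u^\nu$ be the solution with viscosity $\nu$. For every $T$,
\[
\sup_{t\le T}\|u^\nu(t)-u^0(t)\|_2\le C_T\,\nu^{1/2},
\]
and $\omega^\nu\to\omega^0$ uniformly on $[0,T]\times\T^2$ as $\nu\to0$. If
$\omega_0$ is Lipschitz, then $\nu^{1/2}$ can be replaced by $\nu$.
\end{corollary}

\begin{proof}
Use \eqref{stability} with $u=u^0$ and $u'=u^\nu$. We have
$\langle\Delta u^0,w\rangle\le\|\nabla w\|_2^2+M^2/4$. If $\omega_0$ is
Lipschitz, we also have
$2\nu\langle\Delta u^0,w\rangle\le\nu^2\|\nabla\omega^0\|_2^2+\|w\|_2^2$. Lemma
\ref{lem:gronwall} and \eqref{bounds} give the two rates. Uniform convergence
of the vorticities follows by interpolation with the H\"older bound in
\eqref{bounds}.
\end{proof}

\begin{remark}\label{rem:osgood}
For $\beta<1$, no global bound follows from \eqref{naive}. Indeed, suppose that
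$y\ge e$ is a global solution of $y=e+J^\beta(y\log y)$. If $y\ge e^m$ on
$[t_m,\infty)$, then $y\ge e^{m+1}$ on $[t_{m+1},\infty)$, where
\[
t_{m+1}=t_m+\bigl(e\,\Gamma(1+\beta)/m\bigr)^{1/\beta},\qquad t_1=0 .
\]
The sequence $t_m$ converges, which is a contradiction. So the local solution
blows up. General criteria of this type are given in \cite{BY}.
\end{remark}

The next theorem describes an effect of memory that has no classical
counterpart. Let $\mathcal S$ be the set of steady Euler flows $v$, meaning
$\mathbf P(v\cdot\nabla v)=0$, that have mean $\bar u$ and vorticity bounded by
$M$.

\begin{theorem}\label{thm:relax}
Let $\nu=0$ and $\cD=\cD_\mu$, where $\mu((0,1))>0$. Then, for $T\ge1$,
\begin{equation}\label{relax}
\frac1T\int_0^T\|\mathbf P(u\cdot\nabla u)\|_{H^{-1}}^2\,dt\le C\phi(1/T).
\end{equation}
For every $\varepsilon>0$, the times $t\le T$ at which the uniform distance
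from $u(t)$ to $\mathcal S$ exceeds $\varepsilon$ form a set of measure at most
$C_\varepsilon T\phi(1/T)=o(T)$.
\end{theorem}

\begin{proof}
The function $F=-\mathbf P(u\cdot\nabla u)$ is bounded in $L^2$, and
$\langle F,u\rangle=0$. Lemma \ref{lem:energy} gives
$\rho*\cQ\le\|u_0\|_2^2$. Convolving with $k$ and using \eqref{tauber},
\[
I:=\int_0^{T+1}\cQ(t)\,dt\le\|u_0\|_2^2\;k[0,T+1]\le CT\phi(1/T).
\]
Put $u(t)=u_0$ for $t<0$, and $\delta_yu(t)=u(t)-u(t-y)$. Let $\eta(y)$ be the
norm of $\delta_yu$ in $L^2((-\infty,T+1);L^2)$. Then $\int\eta^2\,d\Pi=I$ and
$\eta(y)\le\eta(y+z)+\eta(z)$. The measure $\Pi$ has the density
\[
\int_{(0,1)}\frac{\beta\,y^{-1-\beta}}{\Gamma(1-\beta)}\,d\mu(\beta),
\]
which is bounded below on $[1,3]$. Averaging over $z\in[1,2]$ therefore gives
\begin{equation}\label{eta}
\eta(y)^2\le CI,\qquad0\le y\le1 .
\end{equation}

From $k*(u-u_0)(t)=\int_0^tF$ we obtain
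\[
\int_t^{t+1}F=b\,\delta_1u(t+1)
+\int_0^\infty\Bigl(\int_0^y\delta_1u(t+1-r)\,dr\Bigr)\Pi(dy).
\]
The inner integral also equals $\int_0^1\delta_yu(t+1-r)\,dr$. So its norm in
$L^2((0,T);L^2)$ is at most $\min\{y\,\eta(1),\eta(y)\}$. The norm of
$\int_t^{t+1}F$ in that space is thus at most
\[
\Bigl(b+\int_{(0,1]}y\,\Pi(dy)\Bigr)\eta(1)+\bigl(\Pi(1,\infty)\,I\bigr)^{1/2}
\le CI^{1/2}.
\]
Since $|u|\le|\bar u|+CM$, we have
$\|F(t+r)-F(t)\|_{H^{-1}}\le C\|u(t+r)-u(t)\|_2$. By \eqref{eta}, the
difference $F(t)-\int_t^{t+1}F$ has norm at most $CI^{1/2}$ in
$L^2((0,T);H^{-1})$. This proves \eqref{relax}.

The divergence-free fields with mean $\bar u$ and vorticity bounded by $M$ form
a compact subset of $C(\T^2)$. The function
$v\mapsto\|\mathbf P(v\cdot\nabla v)\|_{H^{-1}}$ is continuous on this set and
vanishes exactly on $\mathcal S$. So it has a positive lower bound outside the
$\varepsilon$-neighborhood of $\mathcal S$. Chebyshev's inequality completes
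the proof.
\end{proof}

\noindent\textit{Example 1. The Caputo derivative.}

For $\phi(\lambda)=\lambda^\beta$, we have $R(t)=t^\beta/\Gamma(1+\beta)$.
Taking $\lambda^\beta=2L$ in \eqref{tail} gives
$\E[e^{LE_t}]\le2\exp(t(2L)^{1/\beta})$. Hence, for smooth data,
\[
\|\nabla u(t)\|_\infty\le Ce^{Ct^\beta},\qquad
\|\nabla\omega(t)\|_\infty\le\exp\bigl(Ce^{Ct^\beta}\bigr).
\]
For $\nu=0$ and $\beta<1$, the time spent away from the steady states up to
time $T$ is $O(T^{1-\beta})$.

\medskip
\noindent\textit{Example 2. Distributed orders.}

If $\mu$ has finitely many atoms and $\beta_1$ is the smallest order, then
\eqref{tauber} gives $\|\nabla u(t)\|_\infty\le C\exp(Ct^{\beta_1})$. If $\mu$
is Lebesgue measure on $(0,1)$, then $\phi(\lambda)=(\lambda-1)/\log\lambda$
and $R(t)=O(\log t)$ as $t\to\infty$. In that case $\|\nabla u(t)\|_\infty$
grows at most polynomially.

\medskip
\noindent\textit{Example 3. A drifting shear flow.}

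On the torus, let $\omega_0=\cos2\pi x_1$ and $\bar u=(c,0)$. Then
\[
\omega(t,x)=\operatorname{Re}\Bigl(e^{2\pi ix_1}\,
\E\bigl[e^{-(2\pi ic+4\pi^2\nu)E_t}\bigr]\Bigr).
\]
Taking $c=0$ shows that the rate $\nu$ in Corollary \ref{cor:inviscid} is
optimal. For $c\ne0$, $\nu=0$ and $\mu=\delta_1$, the solution is a traveling
wave. So the assumption on $\mu$ in Theorem \ref{thm:relax} cannot be dropped.

\section{Growth at a wall and optimality of the estimate}\label{sec:lower}

This section shows that the factor $\exp(C_0MR(t))$ in \eqref{LT} can be
improved only in the value of the constant. We work in case (C), with
$\bar u=0$ and $\cD=\mathbf D_*^\beta$, $0<\beta<1$. The flow is the hyperbolic
one of Kiselev and \v Sver\'ak \cite{KS}. As in Denisov's theorem \cite{Den},
growth is obtained on an arbitrarily long but bounded time interval. The
additional difficulty is that a jump of $D$ sends a trajectory to an earlier
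time, when the strain is weaker.

We use the periodic form of the key lemma of \cite{KS}, due to Zlato\v s
\cite[Lemma 2.1]{Zla}, rescaled to the unit torus. Let $|\omega|\le1$, and let
$\omega$ be odd in both $x_1$ and $x_2$. Then, for $x\in(0,\frac14]^2$,
\begin{equation}\label{key}
u_1(x)=-\bigl(S(x)+e_1(x)\bigr)x_1,\qquad
u_2(x)=\bigl(S(x)+e_2(x)\bigr)x_2,
\end{equation}
where
\[
S(x)=\frac4\pi\int_{[2x_1,\frac12]\times[2x_2,\frac12]}
\frac{y_1y_2}{|y|^4}\,\omega(y)\,dy,
\]
$|e_1|\le C(1+\log(1+x_2/x_1))$, and $|e_2|\le C(1+\log(1+x_1/x_2))$.

For large $N$, let $h_N$ be a smooth, odd, $1$-periodic function such that
$0\le h_N\le1$ on $[0,\frac12]$, $h_N=1$ on $[e^{-N},\frac12-e^{-N}]$, and
$|h_N'|\le2e^N$. The datum $\omega_0(x)=h_N(x_1)$ on $\cO$ has $M=1$ and, with
$\sigma=1$, has $n_0\le N$. Theorem \ref{thm:exist} therefore gives
$\|\nabla u(t)\|_\infty\le CN\exp(Ct^\beta)$.

\begin{theorem}\label{thm:lower}
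There is $c=c(\beta)>0$ with the following property. For every $T>0$ and all
sufficiently large $N$, the solution with $\omega_0(x)=h_N(x_1)$ satisfies
\[
\|\nabla u(t)\|_\infty\ge cN e^{ct^\beta},\qquad
[\omega(t)]_1\ge\tfrac12\exp\bigl(cNe^{ct^\beta}\bigr),\qquad0\le t\le T .
\]
\end{theorem}

\begin{proof}
By uniqueness, $\omega$ is odd in $x_1$, so $u_1=0$ on the lines $x_1=0$ and
$x_1=\frac12$. The flows \eqref{flow} preserve the square $[0,\frac12]^2$. By
\eqref{rep}, $0\le\omega\le1$ in this square. Write
\[
n(x)=\log(1/x_1),\qquad\Sigma=\{x:0<x_2<x_1\le\tfrac12\}.
\]
We use the following consequence of the definition of $S$. Suppose that
$1\le n_1<n_2$ and that $\omega\ge\frac12$ on $\Sigma\cap\{n_1\le n\le n_2\}$.
Integrating over the part of this set where $y_1\ge4x_1$ and $y_2>y_1/2$ gives
\begin{equation}\label{strain}
S(x)\ge c_1(n_2-n_1-2)\qquad\text{for }x\in\Sigma\text{ with }n(x)\ge n_2,
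\end{equation}
where $c_1>0$ is an absolute constant.

\emph{Step 1: the direction of the flow.} Lemma \ref{lem:velocity} with $a=1$
gives $|u_1(x)|\le C_0x_1(1+n(x))$. So $|n'|\le2C_0n$ along a trajectory of
\eqref{flow}, as long as $n\ge1$. Define $\tau_*$ by
$e^{2C_0\tau_*}=N^{1/8}$, and take $N$ so large that
$\PP(E_T>\tau_*)\le\frac14$. During the time $\tau_*$, the quantity $n$ changes
by a factor of at most $N^{1/8}$, provided that it starts above $N^{1/4}$.

A trajectory that starts in the square with $N^{1/4}\le n\le N^{1/2}$ thus
stays in $\{\omega_0=1\}$ up to time $\tau_*$. By \eqref{rep},
$\omega(t,x)\ge\frac34$ at all such points, for $t\le T$. By \eqref{strain},
for large $N$ the following holds on $\Sigma\cap\{n\ge N^{1/2}\}$ at all times
$t\le T$: we have $S>2|e_1|$, and also $S>2|e_2|$ where $x_2\ge x_1/2$.

The flow \eqref{flow} follows the field $-u$. By \eqref{key}, in this region
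$x_1$ increases, and $x_2/x_1$ decreases whenever it is at least $\frac12$.
Consequently, a trajectory that starts in $\Sigma\cap\{n\ge N^{3/4}\}$
satisfies
\begin{equation}\label{monotone}
X_{0,\tau}\in\Sigma\cap\{n\ge N^{5/8}\},\qquad n'\le-S/2<0,
\qquad0\le\tau\le\min\{E_t,\tau_*\}.
\end{equation}
Here $S$ is evaluated at the point $X_{0,\tau}$ and the time $t-D_\tau$.

\emph{Step 2: induction on scales.} Put $\tau_0=8/c_1$. Since $D$ has no drift,
$D_s/s\to0$ almost surely as $s\downarrow0$ \cite[Chapter III]{Ber}. So there
is $A=A(\beta)$ such that
\begin{equation}\label{choiceA}
\PP\bigl(D_{s\tau_0}\le sA^{1/\beta}\ \text{for all }s\in(0,1]\bigr)\ge\tfrac34 .
\end{equation}
Let $t_j=(Aj)^{1/\beta}$. We claim that, for every integer $j\ge0$,
\begin{equation}\label{claim}
\omega(t,x)\ge\tfrac12\qquad\text{if }t_j\le t\le T,\quad x\in\Sigma,\quad
N^{3/4}\le n(x)\le Ne^j .
\end{equation}
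For $j=0$, on the event $\{E_T\le\tau_*\}$, \eqref{monotone} shows that the
trajectory ends in $\{N^{5/8}\le n\le N\}$, where $\omega_0=1$. So
\eqref{claim} follows from \eqref{rep}.

Let $j\ge1$, and suppose that \eqref{claim} holds for all indices $i<j$. By
\eqref{strain}, for each such $i$,
\begin{equation}\label{strain2}
S\ge\tfrac12c_1Ne^i\qquad\text{on }\Sigma\cap\{n\ge Ne^i\},
\text{ at all times in }[t_i,T].
\end{equation}
Take $t$ and $x$ as in \eqref{claim}, and consider the event
\[
G=\{E_T\le\tau_*\}\cap
\bigl\{D_{m\tau_0}\le(m/j)\,t_j\ \text{for }m=1,\dots,j\bigr\}.
\]
The processes $(D_{js})_{s\ge0}$ and $(j^{1/\beta}D_s)_{s\ge0}$ have the same
law. Hence \eqref{choiceA} gives $\PP(G)\ge\frac12$. On $G$ we have
$j\tau_0\le E_t\le\tau_*$. Moreover, for $\tau\le m\tau_0$,
\[
t-D_\tau\ge(1-m/j)\,t_j\ge t_{j-m}.
\]
By \eqref{monotone} and \eqref{strain2}, for $\tau\le m\tau_0$ the quantity $n$
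decreases at rate at least $\frac14c_1Ne^{j-m}$ as long as $n\ge Ne^{j-m}$. At
this rate, the passage from $Ne^{j-m+1}$ to $Ne^{j-m}$ takes less than
$\tau_0$. Induction on $m$ shows that $n\le Ne^{j-m}$ at time $m\tau_0$. Taking
$m=j$ and using \eqref{monotone} again, we find $N^{5/8}\le n\le N$ at time
$E_t$. Thus $\omega_0(X_{0,E_t}(x))=1$ on $G$, and \eqref{rep} proves
\eqref{claim}.

\emph{Step 3: conclusion.} Let $t\le T$ and $j=\lfloor t^\beta/A\rfloor$.
Choose $x\in\Sigma$ with $n(x)=Ne^j$. By \eqref{claim}, \eqref{strain} and
\eqref{key},
\[
|u_1(t,x)|\ge\tfrac14c_1Ne^j\,x_1,\qquad\omega(t,x)\ge\tfrac12 .
\]
Both $u_1$ and $\omega$ vanish at $(0,x_2)$. Hence
$\|\nabla u(t)\|_\infty\ge\frac14c_1Ne^j$ and
$[\omega(t)]_1\ge\frac12\exp(Ne^j)$.
\end{proof}

\begin{remark}
Two questions are left open. First, the datum in Theorem \ref{thm:lower}
depends on $T$, and we do not show that a single solution grows at this rate
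for all time. Second, Theorem \ref{thm:exist} gives uniqueness in a large
class, but only for H\"older initial vorticity. For $\nu=0$ and $\beta<1$, we
do not know whether Yudovich's uniqueness theorem \cite{Yud} holds for initial
vorticity that is merely bounded.
\end{remark}

\end{document}
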